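\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\E{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rque}{\textbf{Remark}}[section]
\numberwithin{equation}{section}

\title{A short proof of the controllability of the Vlasov-Poisson system with external force fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glass and Han-Kwan proved three interior controllability theorems for the Vlasov-Poisson system in a bounded or magnetic external field. We derive all three from one explicit formula and one fixed point argument. The proof relies on no earlier controllability result. It also removes the smallness assumption from the two theorems that were local.
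\end{abstract}

\section{Introduction and main results}

Let $\omega$ be a non-empty open subset of $\T^n=\R^n/\Z^n$ and let $T>0$. This paper deals with the system
\begin{gather}
\label{Vlasov}
\partial_t f+v\cdot\nabla_x f+(F(t,x,v)+\nabla_x\Phi)\cdot\nabla_v f=\mathbf 1_\omega G,\qquad x\in\T^n,\ v\in\R^n,\\
\label{Poisson}
\Delta_x\Phi=\int f\,dv-\iint f\,dv\,dx,\qquad f_{|t=0}=f_0 .
\end{gather}
Here $f$ is the distribution function of a cloud of charged particles, $F$ is a given external force, and the control $G$ creates or removes particles in $\omega$. One looks for $G$ such that $f(T)$ is a prescribed state $f_1$.

Write $\jb v=(1+|v|^2)^{1/2}$. We call a pair $f_0,f_1\in C^1(\T^n\times\R^n)$ \emph{admissible} if, for some $\gamma>n$ and some $\kappa>0$ of any size,
\begin{equation}\label{data}
|f_i|\le\kappa\jb v^{-\gamma-1},\qquad |\nabla_{x,v}f_i|\le\kappa\jb v^{-\gamma},\qquad \iint f_0=\iint f_1 .
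\end{equation}
A \emph{solution} is a locally Lipschitz function $f=O(\jb v^{-\gamma})$ on $[0,T]\times\T^n\times\R^n$ that satisfies \eqref{Vlasov} almost everywhere, together with \eqref{Poisson}. This class contains the class of $C^1$ solutions in which uniqueness is stated in \cite{GHK}, and it accommodates forces that are only measurable in time. We say that $G$ \emph{steers $f_0$ to $f_1$} if \eqref{Vlasov}-\eqref{Poisson} has exactly one solution and this solution satisfies $f(T)=f_1$.

For $F=0$, Glass \cite{G} proved controllability for small data when $n=2$ and $\omega$ is arbitrary, and for all data when $\omega$ contains a hyperplane of the torus. Glass and Han-Kwan \cite{GHK} extended both results to bounded forces, and the first one to a class of magnetic fields. The method was later adapted to the Vlasov-Maxwell system \cite{GHK2} and to fluid-kinetic models \cite{M1,M2}. We know of no proof of the results of \cite{GHK} other than the original one. The three theorems below contain Theorems 1.1, 1.2 and 1.3 of \cite{GHK}, in this order.

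\subsection{Results for a bounded external field}

\begin{thm}[Arbitrary control zone]\label{T1}
Let $n=2$ and $F\in L^\infty_tW^{1,\infty}_{x,v}$. For every admissible pair, some $G\in C^0([0,T]\times\T^2\times\R^2)$ steers $f_0$ to $f_1$.
\end{thm}

\begin{thm}[Arbitrary dimension]\label{T2}
Let $n\ge1$ and $F\in L^\infty_tW^{1,\infty}_{x,v}$. Assume that some hyperplane of $\R^n$ projects onto a closed subset of $\T^n$ contained in $\omega$. For every admissible pair, some $G\in C^0([0,T]\times\T^n\times\R^n)$ steers $f_0$ to $f_1$.
\end{thm}

\subsection{Result for a magnetic field}

\begin{thm}\label{T3}
Let $n=2$ and $F=b(x)v^\perp$, where $v^\perp=(v_2,-v_1)$. Assume that $b$ is Lipschitz, that it does not change sign, and that every half-line of $\T^2$ meets $\{b\neq0\}$. For every admissible pair, some $G\in C^0([0,T]\times\T^2\times\R^2)$ steers $f_0$ to $f_1$.
\end{thm}

In \cite{GHK}, Theorems \ref{T1} and \ref{T3} require $\kappa$ to be small, and Theorem \ref{T2} requires one more power of decay. To our knowledge, Theorems \ref{T1} and \ref{T3} are new for large data.

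\begin{rque}[Neutrality]\label{neutral}
The condition $\iint\mathbf 1_\omega G=0$ is introduced in \cite{GHK} in order to keep $\iint f$ constant, and the constancy of $\iint f$ is what the construction there enforces. By \eqref{mass} below, the two conditions are equivalent when $\dv_vF=0$, but not in general. We prove that $\iint f$ is constant in all three theorems as soon as $F$ is continuous or $\dv_vF=0$.

If $F$ is discontinuous in time and $\dv_vF\ne0$, a constant mass forces $\iint\mathbf 1_\omega G=-\iint f\dv_vF$, and this quantity may jump. In that case we obtain either property: a bounded control with constant mass (Section \ref{S:relevant}), or a continuous control as stated in the theorems (Section \ref{S:rough}).
\end{rque}

\subsection{Organization of the paper}

Section \ref{S:strategy} describes the method and settles uniqueness. Section \ref{S:ref} contains the geometric part of the proof, which concerns single curves. The three theorems are then proved together in Section \ref{S:fp}.

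\section{Strategy of the proof}\label{S:strategy}

\subsection{Notations and classical estimates}

We write $F=F_0+b(x)v^\perp$, where $b=0$ in Theorems \ref{T1} and \ref{T2}, and $F_0=0$ in Theorem \ref{T3}. For a function $h(x,v)$, let $\rho_h=\int h\,dv$ and $\E[h]=\nabla\Delta^{-1}(\rho_h-\int\rho_h\,dx)$. Then $\E[h]$ is the convolution of $\rho_h$ with a kernel that is smooth except for a singularity $c_nx/|x|^n$ at the origin. Hence $\|\E[h]\|_{1}\le C\|h\|_{1}$. Splitting the convolution at distance $r\in(0,1]$ gives the classical bounds (see \cite{R} for the whole space)
\begin{align}
\label{pot1}
\|\E[h]\|_\infty&\le C\big(r\|\rho_h\|_\infty+r^{1-n}\|\rho_h\|_1\big),\\
\label{pot2}
\|\nabla\E[h]\|_\infty&\le C\big((1+|\log r|)\|\rho_h\|_\infty+r^{1/2}[\rho_h]_{1/2}\big),
\end{align}
where $[\,\cdot\,]_{1/2}$ is the H\"older seminorm of exponent $1/2$.

For a bounded field $E(t,x)$, put $D_E=\partial_t+v\cdot\nabla_x+(F+E)\cdot\nabla_v$. If $w$ is locally Lipschitz and $|w|+|D_Ew|\le C\jb v^{-\gamma}$, then
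\begin{equation}\label{mass}
\frac{d}{dt}\iint w=\iint\big(D_Ew+w\dv_vF\big),
\end{equation}
and $\dv_vF=\dv_vF_0$ is bounded. To see \eqref{mass}, integrate by parts against a cutoff function of $v/R$. The error tends to $0$ as $R\to\infty$, because $F$ grows at most linearly.

If $E$ is also Lipschitz in $x$, we denote by $Z(s,t,z)=(X,V)(s,t,z)$ the characteristic of $D_E$ that passes through $z=(x,v)$ at time $t$. It is locally Lipschitz in $(s,t,z)$, and $D_E$ is the derivative along these curves.

\subsection{The return method}

We keep the outline of \cite{G,GHK}, which is an instance of Coron's return method \cite{C}. A large charge is placed in $\omega$ for a while. Its field drives every particle into $\omega$, where the particle is absorbed. A multiple of a fixed bump function restores the mass, and Schauder's theorem takes care of the self-consistent field. The simplifications are the following.

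\medskip\noindent
\textbf{Absorption.} In \cite{G,GHK}, particles are absorbed when they cross a hypersurface. One must then make the crossings transversal, count them, follow the jumps of the gradient, and repair the solution with an extension operator. Here the data are transported and multiplied by a smooth cutoff along the characteristics, see \eqref{defg}. It is enough that each characteristic touches a compact set $B\subset\omega$, and the same formula produces the final state.

\medskip\noindent
\textbf{High velocities.} The idea of pushing fast particles sideways comes from \cite{G}, where a potential is built by harmonic approximation for each bad direction. We show that one explicit dipole works for all directions, whatever bounded force is added. The bending effect of a magnetic field was found in \cite{GHK}. It will follow from the same lemma as the effect of the dipole, without any discussion of cases.

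\medskip\noindent
\textbf{Large data.} As in \cite{G,GHK}, we exploit short times. On an interval of length $\tau$, the reference field tolerates perturbations of size $\tau^{-2}$ in $L^\infty$, whereas the field of the transported particles is $O(\tau^{-1})$. So the local and global results need no separate proofs, and the non-concentration estimate of \cite{GHK} is not needed.

\subsection{Uniqueness}

We use an $L^1$ version of the standard argument, which goes back to \cite{UO}.

\begin{lem}\label{uniq}
If a solution $f$ satisfies $|\nabla_vf|\le C\jb v^{-\gamma}$, there is no other solution with the same $f_0$ and $G$.
\end{lem}

\begin{proof}
Let $\tilde f$ be a solution and $w=|f-\tilde f|$. Then $|D_{\E[\tilde f]}w|\le|\E[f-\tilde f]|\,|\nabla_vf|$ almost everywhere. By \eqref{mass}, $\frac d{dt}\|w\|_1\le C\|\E[f-\tilde f]\|_1+C\|w\|_1\le C\|w\|_1$. Hence $w=0$.
\end{proof}

\section{Design of the reference potential}\label{S:ref}

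We fix a compact set $B\subset\omega$. For Theorems \ref{T1} and \ref{T3}, it is a closed \emph{disc} of center $x_0$ and radius $r_0<1/2$. In Theorem \ref{T2}, the projection of the hyperplane is closed, so it has the form $\{k\cdot x\in c+\Z\}$ with $k\in\Z^n\setminus\{0\}$. We then take the \emph{slab} $B=\{\operatorname{dist}(k\cdot x-c,\Z)\le r_0\}$, with $r_0$ small.

A smooth function on $\T^n$ is \emph{harmonic outside $B$} if its Laplacian is supported in $B$. \emph{Curves} are $W^{2,\infty}$ maps from an interval to $\R^n$, and they meet or avoid $B$ according to their projection on $\T^n$. We write $\osc=\max-\min$. Finally, we fix $\mu\in C_c^\infty((0,1))$ with $\mu\ge0$ and $\int\mu=1$, and put $\mu_\varepsilon(t)=\varepsilon^{-1}\mu(t/\varepsilon)$.

\begin{prop}\label{ref}
For every $A>0$ there is $\varphi\in C_c^\infty((\frac14,\frac34)\times\T^n)$, harmonic outside $B$ at each time, such that every curve on $[0,1]$ satisfying
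\begin{equation}\label{approx}
|X''-\nabla\varphi(t,X)|\le A
\end{equation}
meets $B$. If $B$ is a slab, $\nabla\varphi(t,\cdot)$ is constant outside $B$.
\end{prop}

An affine change of time multiplies $\varphi$ and $A$ by a fixed constant, and $A$ is arbitrary. It is therefore enough to work on any one time interval, with $\varphi$ compactly supported in its interior, and then to map this interval onto $[\frac14,\frac34]$.

We shall twice use the following inequality. If $\xi,q\in C^1([0,1];\R)$ and $q(0)=q(1)=0$, then
\begin{equation}\label{chord}
\max|q|\le\osc\xi+\osc(\xi'-q').
\end{equation}
Indeed, $\xi$ and $\xi-q$ have the same chord $l$. Clearly $|\xi-l|\le\osc\xi$, and $|\xi-q-l|\le\osc(\xi'-q')$ by the mean value theorem.

\subsection{The case of a slab}

\begin{proof}[Proof of Proposition \ref{ref} for a slab]
As in \cite{GHK}, we use a field that is uniform outside $B$. Let $\vartheta$ be smooth and $1$-periodic, with $\vartheta(s)=s$ on $[r_0,1-r_0]$. Let $q\in C_c^\infty((0,1))$ satisfy $\max q>1+|k|A$, and put $\varphi=|k|^{-2}q''(t)\,\vartheta(k\cdot x-c)$. If a curve satisfies \eqref{approx} and avoids $B$, then $\xi=k\cdot X$ has $\osc\xi\le1$ and $|\xi''-q''|\le|k|A$. This contradicts \eqref{chord}.
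\end{proof}

\subsection{The case of a disc: high velocities}

In the rest of this section, $n=2$ and $B$ is a disc. We call a sequence of curves $X_j$ on $[0,1]$ \emph{fast with direction $e$} if the $X_j''$ are uniformly bounded, $s_j:=|X_j'(0)|\to\infty$, and $X_j'(0)/s_j\to e$. In that case
\begin{equation}\label{straight}
X_j'(t)/s_j=e+o(1),\qquad X_j(t+\sigma/s_j)=X_j(t)+\sigma e+o(1),
\end{equation}
uniformly for bounded $\sigma$ and for times in $[0,1]$.

\begin{lem}\label{corridor}
If a fast sequence with direction $e$ avoids $B$, then $\osc(e^\perp\cdot X_j)<1$ for large $j$.
\end{lem}

\begin{proof}
Let $H$ be the closure of $\R e$ in $\T^2$. It is a closed geodesic or the whole torus, and both half-lines $\R_\pm e$ are dense in it. Choose $R$ such that $[0,R]e$ and $[-R,0]e$ are both $r_0/2$-dense in $H$.

The set $e^\perp\cdot(x_0+\Z^2)$ meets every closed interval of length $1$. So if $\osc(e^\perp\cdot X_j)\ge1$, there is $t_j$ with $X_j(t_j)\in x_0+H$. Then $X_j(t_j)+\sigma_je$ is within $r_0/2$ of $x_0$ in $\T^2$ for some $|\sigma_j|\le R$, whose sign we may choose. For large $j$, one of the two signs gives $t_j+\sigma_j/s_j\in[0,1]$, and \eqref{straight} shows that $X_j$ is in $B$ at that time.
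\end{proof}

\begin{lem}\label{high}
For every $A>0$ there are $M>0$ and $\varphi\in C_c^\infty((0,1)\times\T^2)$, harmonic outside $B$, such that every curve on $[0,1]$ that satisfies \eqref{approx} and avoids $B$ has $|X'|\le M$ on $[0,1]$.
\end{lem}

\begin{proof}
Let $\psi$ be smooth, supported in $B$, with $\int\psi=1$, and solve $\Delta\Gamma=1-\psi$ on $\T^2$. Let $q\in C_c^\infty((0,1);\R^2)$ run through the whole circle of center $0$ and radius $A+2$. We take the dipole potential
\[
\varphi(t,x)=q''(t)\cdot\nabla\Gamma(x),
\]
which is harmonic outside $B$.

Curves satisfying \eqref{approx} have uniformly bounded accelerations. So if no $M$ works, there is a fast sequence $X_j$, with some direction $e$, that satisfies \eqref{approx} and avoids $B$. Put $\nu=e^\perp$. Outside $B$ we have $\partial_\nu^2\Gamma=1-\partial_e^2\Gamma$, and therefore
\[
\partial_\nu\varphi=\nu\cdot q''+\partial_eh,\qquad\text{where}\quad h=(e\cdot q'')\,\partial_\nu\Gamma-(\nu\cdot q'')\,\partial_e\Gamma .
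\]
The term $\partial_eh$ averages out. Indeed, by \eqref{straight},
\[
\partial_eh(t,X_j(t))=\frac1{s_j}\frac{d}{dt}\big[h(t,X_j(t))\big]+o(1),
\]
so its integrals over subintervals of $[0,1]$ tend to $0$ uniformly. Hence $\osc(\nu\cdot X_j'-\nu\cdot q')\le A+o(1)$. Now \eqref{chord} and Lemma \ref{corridor} give $A+2\le\max|\nu\cdot q|\le1+A+o(1)$, a contradiction.
\end{proof}

\subsection{The case of a disc: low velocities}

The next statement is \cite[Lemma 3]{G}. It also follows from the theorem of Gunning and Narasimhan \cite{GN}. We borrow their idea of cancelling periods with an exponential factor, which gives a direct proof on the square torus.

\begin{lem}\label{nocrit}
There is $\theta\in C^\infty(\T^2)$, harmonic outside $B$, with $\inf_{\T^2\setminus B}|\nabla\theta|>0$.
\end{lem}

\begin{proof}
Identify $\T^2$ with $\C/(\Z+i\Z)$ and $x_0$ with $0$. The Weierstrass function of this lattice satisfies $\wp(iz)=-\wp(z)$ and $\wp(\bar z)=\overline{\wp(z)}$. In particular $p(s)=\wp(s+i/2)^2$ is real for real $s$. It is not constant, by analytic continuation. The entire function
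\[
P(\alpha)=\int_0^1e^{\alpha p(s)}\,ds
\]
is of exponential type. If it had no zero, Hadamard's theorem would give $P(\alpha)=e^{c\alpha}$. Then $\int p^2=P''(0)=P'(0)^2=(\int p)^2$, and $p$ would be constant. So $P(\alpha)=0$ for some $\alpha\in\C$.

The punctured torus $\T^2\setminus\{0\}$ retracts by deformation onto the union of the loops $s\mapsto s+i/2$ and $s\mapsto i(s+i/2)$. The periods of the form $e^{\alpha\wp(z)^2}dz$ along them are $P(\alpha)$ and $iP(\alpha)$, and both vanish. This form thus has a holomorphic primitive on $\T^2\setminus\{0\}$. The real part of the primitive is harmonic, and its gradient has modulus $|e^{\alpha\wp^2}|>0$. Multiply it by a smooth function equal to $0$ near $0$ and to $1$ outside $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ref} for a disc]
As in \cite{GHK}, we insert a short kick between two high velocity stages. Let $\varphi_1$ and $M$ be given by Lemma \ref{high}. Multiply $\theta$ by a constant so that $|\nabla\theta|\ge2M+1$ outside $B$. For $0<\varepsilon<1$ and $t\in[0,3]$, put
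\[
\varphi(t,x)=\varphi_1(t,x)+\mu_\varepsilon(t-1)\,\theta(x)+\varphi_1(t-1-\varepsilon,x).
\]
Suppose that a curve on $[0,3]$ satisfies \eqref{approx} and avoids $B$. The first stage gives $|X'(1)|\le M$, and the last one gives $|X'(1+\varepsilon)|\le M$. On $[1,1+\varepsilon]$ we have $|X'|\le M+\|\nabla\theta\|_\infty+A$, so $X=X(1)+O(\varepsilon)$ there. Consequently
\[
X'(1+\varepsilon)-X'(1)=\nabla\theta(X(1))+O(\varepsilon),
\]
with a constant independent of the curve. For small $\varepsilon$ this contradicts $|\nabla\theta(X(1))|\ge2M+1$.
\end{proof}

\subsection{High velocities in a magnetic field}

The Lorentz force is unbounded, so Proposition \ref{ref} does not cover the fastest particles. These reach $B$ without help, in a time $O(|v|^{-1/2})$.

\begin{prop}\label{mag}
Let $b$ be as in Theorem \ref{T3}. There is $C_b>0$ with the following property. If a curve on an interval of length $\ell\le1$ avoids $B$ and satisfies $|X''-b(X)(X')^\perp|\le\ell^{-2}$, then $|X'|\le C_b\ell^{-2}$.
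\end{prop}

\begin{proof}
Assume $b\ge0$, the other sign being symmetric. The open sets $\{(x,e):\int_0^Rb(x+\sigma e)\,d\sigma>0\}$ increase with $R$ and cover $\T^2\times\mathbb S^1$. By compactness, there are $R,\beta>0$ such that the mean of $b$ on every segment of length $R$ is at least $\beta$. Put $\Lambda=24/\beta$.

The Lorentz force does no work, so $|X'|$ varies by at most $\ell^{-1}$. If the proposition fails, there are therefore such curves $X_j$ on $[0,\ell_j]$ whose initial velocities satisfy $\ell_j^2|v_j|\to\infty$ and $v_j/|v_j|\to e$. Let $t_j=(\Lambda/|v_j|)^{1/2}$, so that $t_j/\ell_j\to0$, and let $Y_j(t)=X_j(t_jt)$ on $[0,1]$. Then
\[
Y_j''=t_j\,b(Y_j)(Y_j')^\perp+o(1),\qquad |Y_j'|=\Lambda/t_j+o(1).
\]
So $Y_j$ is fast with direction $e$, and $y_j=e^\perp\cdot Y_j$ satisfies $y_j''=\Lambda b(Y_j)+o(1)$.

Cut $[\frac14,\frac34]$ into intervals of length $R/|Y_j'(0)|$ and a shorter remainder. By \eqref{straight}, on each of these intervals $Y_j$ is within $o(1)$ of a segment of length $R$. Hence $\int_{1/4}^{3/4}b(Y_j)\,dt\ge\beta/2-o(1)$, and
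\[
y_j(0)-2y_j(\tfrac12)+y_j(1)=\int_0^1\min(t,1-t)\,y_j''(t)\,dt\ge\frac{\Lambda\beta}8-o(1)=3-o(1).
\]
By Lemma \ref{corridor}, the left-hand side is at most $2$ for large $j$. This is a contradiction.
\end{proof}

\section{Proof of the theorems}\label{S:fp}

Divide $[0,T]$ into $N$ intervals of length $\tau=T/N\le1$. We shall go from $f_0$ to $f_0$ on each of the first $N-1$ intervals, and from $f_0$ to $f_1$ on the last one. We describe one step, which we translate to $[0,\tau]$, and call its two end states $f_0,f_1$ again.

\subsection{Fixed point operator}

Let $\varphi$ be given by Proposition \ref{ref} with $A=2+(16C_b+1)\|b\|_\infty$, so that $A=2$ if $b=0$. Put $\varphi_\tau(t,x)=\tau^{-2}\varphi(t/\tau,x)$. Fix $\zeta\in C_c^\infty(\R^n)$ and $u\in C_c^\infty(\omega\times\R^n)$, both of integral $1$. The reference distribution
\[
\overline f(t,x,v)=\zeta(v)\,\Delta\varphi_\tau(t,x)
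\]
vanishes for $x\notin B$, has zero mass, and satisfies $\E[\overline f]=\nabla\varphi_\tau$.

The unknown of the fixed point problem is the electric field. For $L\ge1+\|\nabla^2\varphi_\tau\|_\infty$, we look for it in the non-empty closed convex set
\[
\mathcal S=\big\{E\in C^0([0,\tau]\times\T^n;\R^n)\ :\ \|E-\nabla\varphi_\tau\|_\infty\le\tau^{-1-1/n},\ \ \|\nabla_xE\|_\infty\le L\big\}.
\]
We shall choose first $\tau$ small and then $L$ large. Constants $C$ do not depend on $\tau$, $L$, $E\in\mathcal S$ or the step. Constants $C_\tau$ may in addition depend on $\tau$.

Choose $0<\delta\le\tau/4$ and $\chi\in C_c^\infty(\omega;[0,1])$ with $\chi=1$ on the $\delta$-neighborhood of $B$. Put $a(x,v)=\chi(x)\jb v/\delta$. Let $\eta\in C^\infty(\R;[0,1])$ be equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Given $E\in\mathcal S$, with characteristics $Z$, define
\begin{equation}\label{defg}
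\begin{aligned}
g_0(t,z)&=f_0(Z(0,t,z))\,\eta(c_0(t,z)),&\qquad c_0(t,z)&=\int_0^ta(Z(s,t,z))\,ds,\\
g_1(t,z)&=f_1(Z(\tau,t,z))\,\eta(c_1(t,z)),&\qquad c_1(t,z)&=\int_t^\tau a(Z(s,t,z))\,ds.
\end{aligned}
\end{equation}
Thus $g_0$ describes the initial particles not yet absorbed, and $g_1$ the final particles already emitted. With $g=g_0+g_1$, we set
\begin{equation}\label{deff}
f=g+\overline f+m(t)\,u,\qquad m(t)=\iint f_0-\iint g(t),\qquad \mathcal V[E]=\E[f].
\end{equation}

Since the Lorentz force does no work, every characteristic satisfies
\begin{equation}\label{speed}
\osc_{[0,\tau]}|V|\le\tau\|F_0+E\|_\infty\le C/\tau .
\end{equation}
In particular $\jb{V(s,t,z)}$ and $\jb v$ are comparable up to a factor $C_\tau$, and $|g_0|+|g_1|\le C_\tau\jb v^{-\gamma-1}$.

\begin{lem}\label{char}
If $\tau$ is small enough, independently of $L$, the following holds for all $E\in\mathcal S$, all characteristics $Z=(X,V)$, and all intervals $I$ of the form $[0,t]$ or $[t,\tau]$.
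\begin{enumerate}
\item[(i)] If $\int_Ia(Z)\,ds<1$, then either $\int_I\jb V\,ds<\delta$, or $X$ avoids $B$ on $I$.
\item[(ii)] In the magnetic case, if $X$ avoids $B$ on $I$, then $|I|^2|V|\le16C_b+1$ on $I$.
\item[(iii)] $\int_0^\tau a(Z)\,ds\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $X$ meets $B$ on $I$ and that $\int_I\jb V\ge\delta$. Either $X$ stays in the $\delta$-neighborhood of $B$ throughout $I$, or it covers a length at least $\delta$ inside this neighborhood. In both cases $\int_I\chi(X)\jb V\ge\delta$.

(ii) For small $\tau$ we have
\begin{equation}\label{pert}
|F_0+E-\nabla\varphi_\tau|\le2\tau^{-2}.
\end{equation}
The potential $\varphi_\tau$ vanishes on the first quarter of $[0,t]$ and on the last quarter of $[t,\tau]$. On that quarter, Proposition \ref{mag} applies with $\ell=|I|/4$ and gives $|V|\le16C_b|I|^{-2}$. We conclude by \eqref{speed}, since $C/\tau\le\tau^{-2}\le|I|^{-2}$ for small $\tau$.

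(iii) If not, $X$ avoids $B$ on $[0,\tau]$, by (i) and because $\tau\ge\delta$. By (ii) and \eqref{pert}, we get $|X''-\nabla\varphi_\tau(t,X)|\le A\tau^{-2}$. The curve $t\mapsto X(\tau t)$ then contradicts Proposition \ref{ref}.
\end{proof}

\subsection{Existence of a fixed point}

\begin{lem}\label{sup}
For $E\in\mathcal S$ we have $|m|\le C$ and $\|\mathcal V[E]-\nabla\varphi_\tau\|_\infty\le C/\tau$.
\end{lem}

\begin{proof}
We have $\mathcal V[E]-\nabla\varphi_\tau=\E[g]+m\,\E[u]$. The functions $|f_0(Z(0,t,z))|$ and $|f_1(Z(\tau,t,z))|$ are annihilated by $D_E$. Applying \eqref{mass} to them gives $\|g(t)\|_1\le C$, hence $|m|\le C$.

It remains to bound $\E[g_0]$; the argument for $g_1$ is the same, with $[t,\tau]$ in place of $[0,t]$. We use that $\int\jb{(|v|-R)_+}^{-\gamma}dv\le CR^n$ for $R\ge1$.

If $B$ is a disc, then $n=2$, and \eqref{speed} gives $\|\rho_{g_0}\|_\infty\le C\tau^{-2}$. Apply \eqref{pot1} with $r=\tau$.

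If $B$ is a slab, let $p(s)$ be the value of $\nabla\varphi_\tau(s,\cdot)$ outside $B$. Suppose that $g_0(t,z)\ne0$. By Lemma \ref{char}(i), either $t<\delta$, in which case $\varphi_\tau$ vanishes on $[0,t]$, or the characteristic avoids $B$ on $[0,t]$. In both cases $\nabla\varphi_\tau(s,X(s,t,z))=p(s)$ for $s\le t$. Therefore
\[
\Big|v-\int_0^tp(s)\,ds-V(0,t,z)\Big|\le\tau\big(\|F_0\|_\infty+\tau^{-1-1/n}\big)\le C\tau^{-1/n}.
\]
The shift $\int_0^tp$ does not depend on $z$, so $\|\rho_{g_0}\|_\infty\le C/\tau$. Apply \eqref{pot1} with $r=1$.
\end{proof}

We now fix $\tau=T/N$ so small that Lemma \ref{char} holds and that $C/\tau\le\frac12\tau^{-1-1/n}$ in Lemma \ref{sup}.

In the next proof, positions and velocities receive different weights. This device is known from mean field limits and stability estimates, see \cite{LP,I}.

\begin{lem}\label{lip}
Let $E\in\mathcal S$ and $\lambda=(L+\|\nabla b\|_\infty\jb v)^{1/2}$. Then
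\begin{equation}\label{grad}
\lambda^{-1}|\nabla_xf|+|\nabla_vf|\le e^{C_\tau\sqrt L}\jb v^{-\gamma}\quad\text{a.e.},\qquad\text{and}\qquad\|\nabla_x\mathcal V[E]\|_\infty\le C_\tau\sqrt L .
\end{equation}
\end{lem}

\begin{proof}
The term $\overline f+mu$ has compact support and its gradient is bounded by $C_\tau$. For the first estimate it is thus enough to treat $g_0$, the case of $g_1$ being symmetric. The gradient of $g_0$ vanishes almost everywhere on $\{g_0=0\}$, so we consider a point $(t,z)$ with $c_0(t,z)<1$.

In the magnetic case, each alternative of Lemma \ref{char}(i) gives $t^2\jb v\le C_\tau$: the first by \eqref{speed}, and the second by Lemma \ref{char}(ii). Hence $\lambda t\le C_\tau\sqrt L$, and this is also true if $b=0$.

Let $(\tilde X,\tilde V)$ be the characteristic through a nearby point $(t,\tilde z)$. By \eqref{speed},
\[
|V'-\tilde V'|\le C_\tau\big(\lambda^2|X-\tilde X|+|V-\tilde V|\big),
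\]
where $\lambda\ge1$ is evaluated at $z$. So $Q=\lambda|X-\tilde X|+|V-\tilde V|$ satisfies $|Q'|\le C_\tau\lambda Q$, and
\begin{equation}\label{gronwall}
Q(s)\le e^{C_\tau\lambda|t-s|}Q(t)\le e^{C_\tau\sqrt L}Q(t)\qquad\text{for }0\le s\le t.
\end{equation}
By \eqref{data} and \eqref{speed}, both $|\nabla f_0(Z(0,t,z))|$ and $|f_0(Z(0,t,z))|\,|\nabla a(Z(s,t,z))|$ are at most $C_\tau\jb v^{-\gamma}$. The first estimate now follows from \eqref{defg} and \eqref{gronwall}.

As a consequence,
\[
|f(t,x,v)-f(t,y,v)|\le e^{C_\tau\sqrt L}\min\big(\jb v^{-\gamma-1},\ \jb v^{-\gamma+1/2}|x-y|\big)\le e^{C_\tau\sqrt L}\jb v^{-\gamma}|x-y|^{1/2}.
\]
Thus $[\rho_f(t)]_{1/2}\le e^{C_\tau\sqrt L}$, while $\|\rho_f\|_\infty\le C_\tau$. The second estimate is \eqref{pot2} with $r=e^{-2C_\tau\sqrt L}$.
\end{proof}

Fix $L$ so large that $C_\tau\sqrt L\le L$ in \eqref{grad}. Then $\mathcal V(\mathcal S)\subset\mathcal S$.

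As $E$ ranges over $\mathcal S$, the characteristics are uniformly Lipschitz in $(s,t,z)$ on compact sets. So are the functions $g$, which moreover satisfy $|g|\le C_\tau\jb v^{-\gamma-1}$. The densities $\rho_g$ are therefore bounded and equicontinuous on $[0,\tau]\times\T^n$. By \eqref{deff} and \eqref{pot1}, $\mathcal V[E]$ is a continuous affine function of $\rho_g$ for the uniform norm. Hence $\mathcal V(\mathcal S)$ is relatively compact.

If $E_j\to E$ in $\mathcal S$, the characteristics converge locally uniformly, by Gronwall's lemma. Then so do the functions $g$, and the densities $\rho_g$ converge uniformly. Hence $\mathcal V$ is continuous. By Schauder's theorem, it has a fixed point in $\mathcal S$.

\subsection{A fixed point solves the control problem}\label{S:relevant}

Let $E=\E[f]$ be a fixed point and put $G=D_Ef$. By Lemma \ref{char}(iii), $g_1(0)=0$ and $g_0(\tau)=0$. So $g(0)=f_0$, $g(\tau)=f_1$ and $m(0)=m(\tau)=0$. It follows that
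\[
f(0)=f_0,\qquad f(\tau)=f_1,\qquad\iint f(t)=\iint f_0\quad\text{for all }t.
\]
Differentiating \eqref{defg} along the characteristics, we find
\[
D_Eg=a(z)\big[f_0(Z(0,t,z))\,\eta'(c_0)-f_1(Z(\tau,t,z))\,\eta'(c_1)\big].
\]
This function is continuous and $O(\jb v^{-\gamma})$. It vanishes for $x\notin\omega$. It also vanishes at $t=0$ and $t=\tau$, since $\eta'=0$ outside $(0,1)$. By \eqref{deff} and \eqref{mass},
\begin{equation}\label{control}
G=D_Eg+D_E\overline f+m\,D_Eu+m'u,\qquad m'=-\iint\big(D_Eg+g\dv_vF\big).
\end{equation}
So $G$ is bounded and vanishes for $x\notin\omega$, and $f$ solves \eqref{Vlasov}-\eqref{Poisson} on $[0,\tau]$. Putting the $N$ steps end to end gives a solution on $[0,T]$ with constant mass that ends at $f_1$. It is the only solution, by \eqref{grad} and Lemma \ref{uniq}.

Suppose now that $F$ is continuous. Then $t\mapsto\dv_vF(t)$ is bounded in $L^\infty$ and continuous in the sense of distributions, hence weak-$*$ continuous. Since $t\mapsto g(t)$ is continuous in $L^1$, the function $m'$ is continuous. So $G$ is continuous on each step. At either end of a step, \eqref{control} reduces to $G=-u\iint f(t)\dv_vF(t)$, so consecutive steps match. This proves Theorem \ref{T3}, as well as Theorems \ref{T1} and \ref{T2} for continuous $F$.

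\begin{rque}
If $F$ and $\nabla_{x,v}F$ are continuous, the solution is of class $C^1$. Indeed, \eqref{pot2} applied to $f(t)-f(s)$ shows that $E\in C^0_tC^1_x$, so the characteristics are $C^1$. If $b$ is constant, in particular in Theorems \ref{T1} and \ref{T2}, then \eqref{grad} also gives $\nabla_xf=O(\jb v^{-\gamma})$.
\end{rque}

\subsection{Forces that are discontinuous in time}\label{S:rough}

It remains to make $G$ continuous when $F=F_0$ is only measurable in time. For this we average $\overline f$ and $u$ along the characteristics. On each step, extend $F$, $E$ and $\overline f$ by zero to $t<0$. For $w\in\{\overline f,u\}$, put
\[
w^\varepsilon(t,z)=\int\mu_\varepsilon(t-s)\,w(s,Z(s,t,z))\,ds,\qquad\text{so that}\qquad D_Ew^\varepsilon=\int\mu_\varepsilon'(t-s)\,w(s,Z(s,t,z))\,ds .
\]
Both functions are continuous. Since $|F+E|\le C_\tau$, the following holds when $\varepsilon$ is small in terms of $\tau$ only. The function $w^\varepsilon(t)$ is supported in a fixed compact subset of $\omega\times\R^n$, we have $|w^\varepsilon-w|\le C_\tau\varepsilon$, and $\overline f{}^\varepsilon$ vanishes near $t=0$ and $t=\tau$.

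Replace $f$ in \eqref{deff} by $g+\overline f{}^\varepsilon+m\,u^\varepsilon$. If $\dv_vF=0$, keep the same $m$. The flow then preserves Lebesgue measure, so the mass of $f$ is still constant, and $m'=-\iint D_Eg$. Otherwise take $m=0$. In both cases $m$ is $C^1$, and $m$ and $m'$ vanish at $0$ and $\tau$.

We check that the fixed point argument still applies. For small $\varepsilon$, Lemma \ref{sup} gives $\|\mathcal V[E]-\nabla\varphi_\tau\|_\infty\le C/\tau+C_\tau\varepsilon\le\tau^{-1-1/n}$. As $b=0$, we have $\lambda=\sqrt L$, so \eqref{gronwall} holds for all characteristics and all $s\in[t-\varepsilon,t]$. Thus $|\nabla_zw^\varepsilon|\le e^{C_\tau\sqrt L}$, and Lemma \ref{lip} remains true. Finally, like $g$, the functions $w^\varepsilon$ are uniformly Lipschitz for fixed $L$ and depend continuously on $E$.

So there is a fixed point. As in Section \ref{S:relevant}, it yields a solution from $f_0$ to $f_1$, which is unique. The control on each step is
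\[
G=D_Eg+D_E\overline f{}^\varepsilon+m\,D_Eu^\varepsilon+m'u^\varepsilon .
\]
It is continuous, it vanishes for $x\notin\omega$, and it vanishes at both ends of the step. This completes the proof of Theorems \ref{T1} and \ref{T2}, and of the assertions of Remark \ref{neutral}. \qed

\end{document}
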